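# A covering space proof of McKay's rolling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay proved that a Cartan geometry which rolls freely on the curves of one geometry with the same model rolls freely on the curves of all of them. We deduce this in two paragraphs from local existence and uniqueness for ordinary differential equations. One argument treats real and complex curves, singular curves, immersed curves and morphisms of models.

## 1. The theorem

The definitions are recalled in §2. All manifolds are nonempty.

**Theorem** (McKay [5]). *Let $M$ carry a real or holomorphic Cartan geometry modelled on $G/H$. The following are equivalent.*

1. *$M$ rolls freely on curves in its model.*
2. *$M$ rolls freely on curves in every Cartan geometry with the same model.*
3. *$M$ rolls freely on curves in some Cartan geometry with the same model.*
4. *For every morphism $\Phi:(H_0,\mathfrak g_0)\to(H,\mathfrak g)$ of local models, every simply connected curve in every $(H_0,\mathfrak g_0)$-geometry has a $\Phi$-development to $M$ with any chosen frames.*

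*The same holds with "immersed curves" throughout, provided that in (4) the induced map $\mathfrak g_0/\mathfrak h_0\to\mathfrak g/\mathfrak h$ is required to be injective.*

The equivalence of (1)–(3) is the main theorem, Theorem 1, of [5]. Its immersed version is Theorem 2 there, and (4) is the generalization in [5, §19].

**Previous proofs.** Condition (1) goes back to Ehresmann and Kobayashi; see [5, §1] for the history and [6] for the general theory of development. The proof in [5, §§2–4, 19] trivializes the bundle over the curve to reduce to coframings. It then translates rolling into completeness of time-dependent vector fields.

- In the real case, it bounds existence times from below using an auxiliary Riemannian metric, and subdivides the time axis.
- In the complex case, it uses a second argument, with radii of existence. It also uses uniformization, the triviality of holomorphic principal bundles on the disc and the plane, and a separate patching step for $\mathbb{CP}^1$.

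Clifton [2] proved that (1) is equivalent to completeness of a canonical metric on the Cartan bundle. Erickson and McKay [3, §2.3] recently gave a short proof of this for absolutely continuous real curves, and pointed out that their argument needs nonsmooth curves. In fact the criterion is false for smooth curves (§5), so it cannot give the theorem for the smooth curves of [5, §1].

**What is new.** The contribution is the proof in §3, which uses only the local lemma of §2. It needs no metric, no estimate, no global trivialization and no uniformization, and it does not separate the real and complex cases. It does not even use the fact that curves develop globally into the model.

Two ideas are borrowed. The use of a local solution in the auxiliary geometry appears in McKay's proof, as an inequality between existence times. The covering space of germs is the classical monodromy principle [1, Ch. II]. Our observation is that composing two developments directly produces an evenly covered neighbourhood, so the rest of the earlier proof can be dropped.

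Sections 4 and 5 are complements and are not used in the proof.

## 2. Definitions and the local lemma

**Geometries.** A *local model* $(H,\mathfrak g)$ consists of a Lie group $H$, a Lie algebra $\mathfrak g\supset\mathfrak h$, and an action $\operatorname{Ad}$ of $H$ by automorphisms of $\mathfrak g$ extending the adjoint action. Every homogeneous space $G/H$ has a local model.

An $(H,\mathfrak g)$-*geometry* is a principal $H$-bundle $\pi:E\to M$ with a $\mathfrak g$-valued 1-form $\omega$. This form is an isomorphism on each tangent space, satisfies $r_h^*\omega=\operatorname{Ad}_h^{-1}\omega$, and restricts to $h^{-1}dh$ on the fibres.

A *morphism* $\Phi:(H_0,\mathfrak g_0)\to(H,\mathfrak g)$ is a Lie group homomorphism $H_0\to H$ together with an equivariant linear map $\mathfrak g_0\to\mathfrak g$ extending its differential. A reader interested only in (1)–(3) may take $\Phi=\mathrm{id}$ throughout.

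**Curves.** A *curve* is a smooth map from a connected real curve $C$ or, for holomorphic geometries, a holomorphic map from a connected complex curve $C$. We call it simply connected if $C$ is.

As in [5], boundary, corners and singular points are allowed. Near a singular point, $C$ is a finite union of branches meeting there, each parametrized by an interval or a disc. Maps are required to be continuous, and smooth or holomorphic in the parameter of each branch. Forms are pulled back branch by branch. (Section 4 explains this convention.) Every point of $C$ has arbitrarily small contractible open neighbourhoods.

**Developments.** Let $(E_0\to M_0,\omega_0)$ be an $(H_0,\mathfrak g_0)$-geometry and $\gamma:C\to M_0$ a curve. A $\Phi$-*development* of $\gamma$ to $M$ is a curve $\delta:C\to M$ together with a $\Phi$-equivariant bundle map over $C$,
$$F:\gamma^*E_0\to\delta^*E,\qquad\text{such that}\qquad F^*\omega=\Phi\,\omega_0 .$$
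It has *frames* $(e_0,e)\in\gamma^*E_0\times E$ if $F$ takes $e_0$ to $e$. For $\Phi=\mathrm{id}$ we just say *development*. Clearly a $\Phi$-development followed by a development is a $\Phi$-development.

When $M$ and $M_0$ have the same model, $M$ *rolls freely* on curves in $M_0$ if every curve in $M_0$ has an unramified covering which develops to $M$ with any chosen frames. By passing to universal covers, this is equivalent to saying that every simply connected curve in $M_0$ develops to $M$ with any chosen frames.

The following standard fact is all the analysis we need.

**Lemma.** *Let $\gamma:C\to M_0$ be a curve and let $M$ be any $(H,\mathfrak g)$-geometry.*

*(a) For any frames $(e_0,e)$, with $e_0$ over $c\in C$, there is a $\Phi$-development with these frames on some neighbourhood of $c$.*

*(b) Two $\Phi$-developments over a connected open subset of $C$ which share a pair of frames are equal.*

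*Proof.* Choose a section $s$ of $\gamma^*E_0$ near $c$ with $s(c)=e_0$. Near $c$, a pair $(\delta,F)$ with $F$ equivariant is the same thing as a map $x$ into $E$, through $\delta=\pi\circ x$ and $F(sh)=x\,\Phi(h)$. The axioms for a Cartan connection give
$$(sh)^*\omega_0=\operatorname{Ad}_h^{-1}s^*\omega_0+h^{-1}dh,$$
$$(x\,\Phi(h))^*\omega=\operatorname{Ad}_{\Phi(h)}^{-1}x^*\omega+\Phi(h^{-1}dh).$$
So $F^*\omega=\Phi\,\omega_0$ if and only if $x^*\omega=\Phi\,s^*\omega_0$. Writing $\Phi\,s^*\omega_0=a(t)\,dt$ in a local parameter, this is the ordinary differential equation
$$\dot x=\omega_x^{-1}\big(a(t)\big).\tag{E}$$
By Picard's theorem it has a unique germ of solution with $x(c)=e$. At a singular point, solve on each branch with this same initial value. At a boundary point or corner of a complex curve, Picard's iteration is unchanged, since its integrands are holomorphic 1-forms and hence closed. This proves (a).

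The set of points over which two $\Phi$-developments agree is open by local uniqueness and closed by continuity. If they share a pair of frames, it is nonempty by equivariance. This proves (b). ∎

## 3. Proof of the theorem

The implications (4) ⇒ (2) ⇒ (1) ⇒ (3) are immediate. We prove (3) ⇒ (4).

Suppose that $M$ rolls freely on curves in $N$, and let $\gamma:C\to M_0$ be a simply connected curve. By part (a) of the Lemma, each point of $C$ has a simply connected open neighbourhood $U$ over which $\gamma$ has a $\Phi$-development $(\delta,F)$ **to $N$**. Having fixed $U$, take any $e_0$ over any point of $U$, and any $e\in E$. By hypothesis, $\delta:U\to N$ has a development $F'$ to $M$, defined over all of $U$, with frames $(F(e_0),e)$. Then $F'\circ F$ is a $\Phi$-development of $\gamma|_U$ to $M$ with frames $(e_0,e)$. Together with part (b), this shows:

> $(*)$ Every germ, at a point of $U$, of a $\Phi$-development of $\gamma$ to $M$ extends uniquely to $U$.

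Let $D\to C$ be the space of all germs of $\Phi$-developments of $\gamma$ to $M$. It has the usual topology, in which the germs of one development over an open set form a basic open set. By $(*)$, the part of $D$ over $U$ is a disjoint union of open sets, one for each $\Phi$-development over $U$, and each projects homeomorphically onto $U$. So $D\to C$ is a covering space. Since $C$ is simply connected, a continuous section passes through every point of $D$, and in particular through the germ with any chosen frames. A continuous section of $D$ is a $\Phi$-development over $C$. This proves (4).

For the immersed version, note that a curve is immersed exactly when the Cartan connection, pulled back by local lifts and taken modulo the structure algebra, vanishes nowhere. So if $\gamma$ is immersed and $\mathfrak g_0/\mathfrak h_0\to\mathfrak g/\mathfrak h$ is injective, then $\delta$ is immersed. The argument above applies the hypothesis only to the curves $\delta$, so it proves the immersed version too. ∎

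## 4. Remarks on the class of curves

**Other regularity.** The same proof works for real curves of class $C^k$ with $k\ge1$, and for analytic curves in analytic geometries. It also works for locally Lipschitz and locally absolutely continuous curves. In each class, read the equation $F^*\omega=\Phi\,\omega_0$ as (E) along local sections of that class. For the last two classes, (E) is required almost everywhere, and Carathéodory's existence and uniqueness theorem [4, §I.5] replaces Picard's.

**Singular curves need not be assumed to roll.** Suppose that (3) is known only for nonsingular curves, and let $U$ be a small neighbourhood of a singular point $p$. Construct $F'$ first on a branch containing the base point of $e_0$. Then construct it on the other branches, using the frames obtained at $p$. Thus (3) for nonsingular curves already implies (4) for all curves.

**The convention at singular points.** One cannot require developments to be holomorphic for the structure sheaf of a singular curve, because the theorem would then be false. The model $\mathbb C^3/\{0\}$ rolls freely on itself, by translations. Now give $\mathbb C^3$ the Cartan connection $(dx,\,dy,\,dz+y\,dx)$, and take the singular curve parametrized near $t=0$ by
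$$(x,y,z)=(t^4,\;t^5+t^7,\;0).$$
Up to a constant, its development to the model has third coordinate
$$\int y\,dx=\tfrac49\,xy-\tfrac8{99}\,t^{11}.$$
Modulo $t^{12}$, a power series in $x,y$ is a linear combination of $1,x,y,x^2,xy,y^2$. These have the distinct orders $0,4,5,8,9,10$, so no such series has order $11$. Hence the development is holomorphic in $t$ but is not a power series in $x,y$.

## 5. The relation with metric completeness

An inner product on $\mathfrak g$ defines a *canonical metric* $|\omega|^2$ on $E$. Any two of these are bi-Lipschitz equivalent, so all are complete if one is. In [5, §19], completeness is appended to the list of equivalent conditions by way of Clifton's theorem. We include a proof, which is essentially that of [2, 3, 5].

**Proposition.** *If the canonical metric is complete, then (1)–(4) hold. The converse holds for real curves of any one of the classes $C^1$, locally Lipschitz, or locally absolutely continuous.*

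*Proof.* Suppose that the metric is complete. By the covering argument of §3, it suffices to prove $(*)$ on a small simply connected $U$ over which there is a section $s$. As in §4, we may work one branch at a time.

In the real case, a solution of (E) on a relatively compact subinterval of $U$ has length $\int|a|\,dt<\infty$. It therefore has limits at the endpoints, and the Lemma continues it there. So it extends to $U$. In the complex case, the same reasoning continues each germ of solution analytically along every smooth path in $U$, and the monodromy theorem gives $(*)$.

Now suppose that (1) holds in one of the three real classes and that the metric is incomplete. By the Hopf–Rinow theorem there is a constant speed geodesic $g:(0,1]\to E$ with no limit at $0$. Put $x(t)=g(t^2)$ for $t>0$. Then $a(t)=\omega(\dot x(t))$ is $O(t)$, so it extends continuously by zero to $t\le0$.

Solve $s^{-1}\dot s=a$ in $G$ on an open interval $U$ about $0$, and pick $t_0>0$ in $U$. The projection of $s$ is a $C^1$ curve in $G/H$. Developing it with frames $(s(t_0),x(t_0))$ gives a solution of (E) on all of $U$. By uniqueness this solution equals $x$ for $t>0$. So $x$ has a limit at $0$, a contradiction. ∎

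For smooth curves the converse fails.

**Example.** *On $\mathbb R^2$, with model $\mathbb R^2/\{0\}$, let*
$$\omega=\rho\cdot(dx,dy),\qquad \rho=(y-\sin x)^2+\frac1{1+x^2}.$$
*This geometry rolls freely on all $C^2$ curves, but its canonical metric is incomplete.*

*Proof.* The graph $y=\sin x$ leaves every compact set and has length at most $\sqrt2\,\pi$. So the metric is incomplete.

For a $C^2$ curve in the model with velocity $(u,v)$, equation (E) reads $\rho\dot x=u$, $\rho\dot y=v$. Suppose that development fails. After shifting and possibly reversing time, $u$ and $v$ are $C^1$ on some $[0,T]$, and there is a solution on $[0,T)$ which lies in no compact set.

Put $w=y-\sin x$. Since $w^2\le\rho$,
$$\Big|\frac{d}{dt}w^3\Big|=\frac{3w^2}{\rho}\,|v-u\cos x|\le3(|u|+|v|).$$
So $w$ has a finite limit at $T$. Hence $y$ is bounded and $x$ is unbounded. Changing the signs of $x,y,u,v$ if necessary, assume that $x$ is unbounded above.

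For large $n$, let $b_n$ be the first time at which $x=2\pi(n+1)$, and let $a_n$ be the last earlier time at which $x=2\pi n$. The intervals $I_n=[a_n,b_n]$ have disjoint interiors and tend to $T$. On $I_n$ we have $2\pi n\le x\le2\pi(n+1)$.

The function $\sin x$ vanishes at both ends of $I_n$ and reaches $1$ inside. For large $n$, the function $w$ varies by less than $\frac12$ on $I_n$. So $y$ varies by at least $\frac12$ on $I_n$ and has an interior maximum, at which $v=0$. With $L=\max_{[0,T]}|\dot v|$, it follows that $|v|\le L|I_n|$ on $I_n$. Since $1/\rho\le1+x^2$,
$$\frac12\le\int_{I_n}\frac{|v|}{\rho}\,dt\le L\big(1+4\pi^2(n+1)^2\big)\,|I_n|^2 .$$
Thus $|I_n|\ge c/n$ for some $c>0$, contradicting $\sum|I_n|\le T$. ∎

The Example also has complete constant vector fields. So the item "the coframing is complete" in the real list of [5, §19] must be understood as metric completeness. This agrees with Clifton's counterexamples, recalled in [5, §1] and [3].

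Finally, the holomorphic list in [5, §19] also includes metric completeness, although [5, §4] records as unknown whether rolling on complex curves implies it. That implication is not part of Theorem 1 or Theorem 2 of [5], and we make no claim about it.
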